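# Tuning-free distributed economic dispatch over arbitrary digraphs, with a cost-independent exponential rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherukuri and Cortés solve the economic dispatch problem with convex costs by a distributed dynamics that needs a fixed weight-balanced digraph, gains satisfying a spectral inequality, a small penalty parameter, and an auxiliary state with zero sum. We give a Lipschitz dynamics that converges to a single optimal dispatch for all convex costs and all positive gains, on every uniformly strongly connected time-varying digraph, balanced or not. It respects the generator limits at all times. On a fixed digraph every state variable can be initialized arbitrarily, and we show that this freedom is incompatible with convergence under switching. We then give a parameter-free discrete-time algorithm that converges exponentially on the same class of networks. Its error bound does not depend on the costs, which need not be smooth or strictly convex.

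## 1 Introduction

A changing fleet of small generators cannot count on a central operator to tune its controllers, balance its communication links, or reset its internal variables. Nor can it count on strictly convex costs, since energy offers are often piecewise linear. We therefore ask how little must be assumed for a network to solve the economic dispatch (ED) problem, that is, to meet a load at least cost within the limits of each unit.

Our starting point is the main theorem of Cherukuri and Cortés (2016), recalled in Section 3. It gives convergence to the solution set for smooth convex costs on a fixed weight-balanced digraph, provided the gains, the penalty parameter and an auxiliary initial state meet network-wide conditions. We remove these requirements and strengthen the conclusion.

*Literature review:* Later work relaxes some of the hypotheses, usually by strengthening others. On undirected graphs, Yi et al. (2016) give initialization-free projected dynamics for strictly convex costs. Nedić et al. (2017) obtain a sublinear rate for general convex costs, and a geometric rate for smooth, strongly convex costs without local constraints. Li et al. (2026) treat smooth convex costs on switching undirected graphs under a stepsize bound. On balanced time-varying digraphs, Kim and Ahn (2026) prove an $O(1/k)$ rate for strongly convex costs.

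On fixed unbalanced digraphs, Zhang et al. (2020) prove a geometric rate for smooth, strongly convex costs and small stepsizes. Zhang et al. (2023) avoid global tuning by weight balancing and adaptive gains, for costs with locally Lipschitz gradients. Xing et al. (2015) bisect on the price, with an inner consensus procedure for each bisection. On unbalanced time-varying digraphs, Yang et al. (2017) use push-sum with diminishing stepsizes.

The closest work to ours is Xu et al. (2017), which extends the averaging method of Cai and Ishii (2014) to resource allocation on time-varying digraphs with locally chosen parameters. It treats differentiable, strongly convex costs, starts from nonnegative surpluses, and gives no rate. We take from these two papers the basic mechanism: neighbors can only lower a unit's price, and the power so released circulates as a surplus. Several of the works above allow vector-valued resources. Our arguments use the fact that power is a scalar.

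*Statement of contributions:* Our first contribution is a continuous-time dynamics that converges to one optimizer for all convex costs, all positive gains, and all uniformly strongly connected time-varying digraphs (Theorem 4.1). The proof allows surpluses of either sign and bounds the length of each trajectory with a constant independent of the costs. On fixed digraphs no condition on the initial state remains (Corollary 4.5). Convergence is exponential for a class of costs that includes all piecewise linear-quadratic ones (Corollary 4.6).

Our second contribution is a discrete-time algorithm with an explicit exponential error bound that is the same for all convex costs (Theorem 5.1). It has no stepsize, sends two scalars per link and step, and needs neither the size of the network nor its connectivity constants. We know of no earlier result of this kind on time-varying digraphs.

Finally, we show why the results take this form. No choice of gains makes the original dynamics converge on all balanced digraphs, although every choice works on undirected graphs (Proposition 3.1). Under switching, a condition on the initial state is unavoidable (Proposition 6.1). A cost-independent rate is impossible for Lipschitz dynamics of the type we use (Proposition 6.2).

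## 2 Preliminaries

Throughout, $n\ge2$, $\|\cdot\|$ is the 1-norm, $\mathbf 1$ is the vector of ones, and $\mathcal H_0=\{v\in\mathbb R^n:\mathbf 1^\top v=0\}$. We write $u^+=\max\{u,0\}$ and $u^-=\max\{-u,0\}$. These operations, and inequalities between vectors or matrices, are understood entrywise. Statements about time derivatives hold almost everywhere.

### 2.1 Graph theory

A time-varying digraph is given by measurable weights $a_{ij}:[0,\infty)\to[0,\bar a]$ with $a_{ii}=0$. An edge $(i,j)$, meaning $a_{ij}>0$, lets $i$ receive from $j$. The digraph is *uniformly strongly connected* if there are $T,\eta>0$ such that, for every $t$, the pairs $(i,j)$ with $\int_t^{t+T}a_{ij}\ge\eta$ form a strongly connected digraph. With $\mathsf A=(a_{ij})$, let
$$\mathsf L=\operatorname{diag}(\mathsf A\mathbf 1)-\mathsf A,\qquad \mathsf M=\operatorname{diag}(\mathsf A^\top\mathbf 1)-\mathsf A .$$
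Then $\mathbf 1^\top\mathsf M=0$, and the digraph is weight-balanced exactly when $\mathsf M=\mathsf L$. We need the following standard fact.

**Lemma 2.1** *(Mixing):* Let the digraph be uniformly strongly connected, let $\tau=(n-1)T$, and let $b:[0,\infty)\to[0,\bar b]^n$ be measurable. For $t'\ge t$, the transition matrix $\Phi(t',t)$ of $\dot y=-(\mathsf M+\operatorname{diag}b)y$ is nonnegative with column sums at most 1. All entries of $\Phi(t+\tau,t)$ are at least $\delta=e^{-(n\bar a+\bar b)\tau}\min\{1,\eta\}^{n-1}$.

*Proof.* With $c=n\bar a+\bar b$ we have $cI-\mathsf M-\operatorname{diag}b\ge\mathsf A\ge0$. The Peano–Baker series gives $\Phi\ge0$ and $\Phi(t+T,t)\ge e^{-cT}(I+\int_t^{t+T}\mathsf A)$. Nonnegative solutions satisfy $\mathbf 1^\top\dot y\le0$, which bounds the column sums. By strong connectivity, the diagonal and the entries of size at least $\eta$ in each factor $I+\int\mathsf A$ enlarge the set of vertices reached from a given vertex, unless it is already full. Hence $n-1$ factors give the lower bound. ∎

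### 2.2 Convex analysis

Let $h$ be a closed proper convex function on $\mathbb R$. Each $x\in\mathbb R$ has a unique decomposition $x=P+\zeta$ with $\zeta\in\partial h(P)$ (Minty, 1962). Here $P=\operatorname{prox}_h(x)$ is the minimizer of $h(P)+\frac12(P-x)^2$. Both $P$ and $\zeta$ are nondecreasing functions of $x$, so
$$|x-x'|=|P-P'|+|\zeta-\zeta'|. \tag{1}$$
Along a locally Lipschitz curve $x(t)$, it follows that $\dot P=\theta\dot x$ and $\dot\zeta=(1-\theta)\dot x$ for a measurable $\theta(t)\in[0,1]$.

## 3 Problem statement

Generator $i$ has a cost $f_i$ that is convex and continuous on $[P_i^m,P_i^M]$ and equals $+\infty$ elsewhere. It knows a part $d_i\in\mathbb R$ of the load $P_l=\mathbf 1^\top d$. In particular, one generator may hold the whole load. The ED problem is
$$\text{minimize }\sum_i f_i(P_i)\quad\text{subject to}\quad\mathbf 1^\top P=P_l,\quad P^m\le P\le P^M. \tag{2}$$
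As in Cherukuri and Cortés (2016), we assume $\mathbf 1^\top P^m<P_l<\mathbf 1^\top P^M$. Solutions then exist, and $P^*$ is one if and only if $\mathbf 1^\top P^*=P_l$ and some $\mu\in\mathbb R$ lies in every $\partial f_i(P_i^*)$. We call such a $(P^*,\mu)$ an *optimal pair*. By monotonicity,
$$(\zeta_i-\mu)(P_i-P_i^*)\ge0\quad\text{whenever }\zeta_i\in\partial f_i(P_i). \tag{3}$$

Cherukuri and Cortés take costs that are convex and continuously differentiable on $\mathbb R$. They replace the limits by a penalty of weight $1/\epsilon$, with $\epsilon$ small enough that the penalized cost $f^\epsilon$ gives the same solutions. Their dynamics is
$$\dot P\in-\mathsf L\,\partial f^\epsilon(P)+\nu_1z,\qquad \dot z=-\alpha z-\beta\mathsf Lz-v+\nu_2(d-P),\qquad \dot v=\alpha\beta\mathsf Lz. \tag{4}$$
Their Theorem 5.2 shows that $P(t)$ approaches the solution set if the digraph is fixed, strongly connected and weight-balanced, $v(0)\in\mathcal H_0$, and
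$$\frac{\nu_1}{\beta\nu_2\lambda_2(\mathsf L+\mathsf L^\top)}+\frac{\nu_2^2\lambda_{\max}(\mathsf L^\top\mathsf L)}{2\alpha}<\lambda_2(\mathsf L+\mathsf L^\top).$$
The next result, proved in Appendix A, clarifies the role of this inequality.

**Proposition 3.1** *(Role of the gain condition):* Let $\alpha,\beta,\nu_1,\nu_2>0$ be arbitrary.

(i) On a connected undirected graph, every trajectory of (4) with $v(0)\in\mathcal H_0$ converges to a point whose $P$-component solves (2).

(ii) On the directed cycle with unit weights and $\nu_1\nu_2(\cot^2(\pi/n)-1)>2\alpha\beta$, there are strictly convex quadratic costs for which (4) has a nonconstant periodic trajectory with $v(0)\in\mathcal H_0$.

Thus a different dynamics is needed to dispense with tuning on digraphs.

## 4 Tuning-free distributed algorithmic solution

Generator $i$ stores two scalars $x_i,v_i$ and picks any gains $\gamma_i,\kappa_i>0$. Its power, price and surplus are
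$$P_i=\operatorname{prox}_{f_i}(x_i),\qquad\zeta_i=x_i-P_i,\qquad s_i=d_i-P_i-v_i .$$
The "surplus + one-sided price" dynamics is
$$\dot x_i=\gamma_is_i-r_i,\qquad r_i=\kappa_i\sum_ja_{ij}(t)(\zeta_i-\zeta_j)^+,\qquad\dot v=\mathsf M(t)s. \tag{5}$$
A unit moves up its marginal cost curve when it holds positive surplus, and moves down when it hears a lower price. It transmits $(\zeta_i,s_i)$. As in push-sum methods, it must know the total weight $\sum_ja_{ji}$ with which it is heard. On a balanced digraph this equals $\sum_ja_{ij}$, so no extra information is needed there.

The right-hand side of (5) is globally Lipschitz in the state, so solutions exist for all time and are unique. By construction $P^m\le P(t)\le P^M$.

### 4.1 Convergence analysis

If $v(0)\in\mathcal H_0$, then $v(t)\in\mathcal H_0$ for all $t$, and so
$$\mathbf 1^\top(P+s)=P_l. \tag{6}$$
Consequently the residual
$$R=\|s\|+\max_i\zeta_i-\min_i\zeta_i$$
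vanishes only when $P$ solves (2).

**Theorem 4.1** *(Convergence for all gains, costs and digraphs):* Let the digraph be uniformly strongly connected. Every trajectory of (5) with $v(0)\in\mathcal H_0$ converges, and the limit of $P(t)$ solves (2). Moreover, for every optimal pair $(P^*,\mu)$, with $x^*=P^*+\mu\mathbf 1$,
$$\int_0^\infty R(t)\,dt\le CD,\qquad D=\|x(0)-x^*\|+\|s(0)\|. \tag{7}$$
The constant $C$ depends only on $n,\bar a,\eta,T$ and the gains. It does not depend on the costs, the limits or the load.

We prepare the proof with some observations and three lemmas. Fix a trajectory and an optimal pair. The letter $C$ denotes constants with the dependence just stated, which may change from line to line. Take $\tau,\delta$ from Lemma 2.1 with $\bar b=\bar\gamma=\max_i\gamma_i$, and put
$$J(t)=\int_0^tR,\qquad m(t)=\min_i\zeta_i(t).$$

First, by Section 2.2, $\dot P_i=\theta_i\dot x_i$ with $\theta_i\in[0,1]$. Hence
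$$\dot s=-\mathsf Ms-\dot P=-\big(\mathsf M+\operatorname{diag}(\theta_i\gamma_i)\big)s+\operatorname{diag}(\theta_i)\,r. \tag{8}$$
Since $r\ge0$, the transition matrix for $b_i=\theta_i\gamma_i$ satisfies
$$s(t')\ge\Phi(t',t)s(t)\qquad(t'\ge t). \tag{9}$$

Second, a generator with $\zeta_i=m$ has $r_i=0$. At almost every time, any such $i$ satisfies
$$\dot m=\dot\zeta_i=(1-\theta_i)\gamma_is_i. \tag{10}$$

Third, (5) and (8) give $\|\dot x\|+\|\dot s\|\le KR$ for a constant $K$ of the same kind as $C$. Therefore
$$\|x(t)-x^*\|+\|s(t)\|\le D+KJ(t). \tag{11}$$
By (1) we also have $|\dot R|\le KR$ and $R(0)\le D$. Thus $R(t+h)\le e^{Kh}R(t)$ for $h\ge0$, and
$$J(t+h)\le e^{Kh}\big(hD+J(t)\big). \tag{12}$$

**Lemma 4.2** *(The surplus controls the residual):* For all $t\ge0$,
$$J(t+\tau)\le C\Big(D+\int_0^t\|s\|\Big).$$

*Proof.* By (12), it suffices to take $t\ge2T$ and to bound $J(t-2T)$. Choose $t'\in[t-T,t]$ with $T\|s(t')\|\le\int_0^t\|s\|$. Summing the equations for $x$ and using (6),
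$$\int_0^{t'}\|r\|=\int_0^{t'}\sum_i\gamma_is_i+\mathbf 1^\top\big(\zeta(0)-\zeta(t')\big)+\mathbf 1^\top\big(s(t')-s(0)\big).$$
By (10), $\zeta_i(0)-\zeta_i(t')\le R(0)+m(0)-m(t')\le D+\bar\gamma\int_0^t\|s\|$. Hence
$$\int_0^{t'}\|r\|\le C\Big(D+\int_0^t\|s\|\Big). \tag{13}$$

Now fix $\sigma$ and let $\ell=\int_\sigma^{\sigma+T}(\|s\|+\|r\|)$. On $[\sigma,\sigma+T]$, each difference $\zeta_i-\zeta_j$ varies by at most $\int_\sigma^{\sigma+T}\|\dot x\|\le C\ell$. If $\int_\sigma^{\sigma+T}a_{ij}\ge\eta$, then
$$\kappa_i\eta\min_{[\sigma,\sigma+T]}(\zeta_i-\zeta_j)^+\le\int_\sigma^{\sigma+T}r_i\le\ell,$$
so $\zeta_i(\sigma)-\zeta_j(\sigma)\le C\ell$. Adding along a path of such edges from a highest to a lowest price gives $\max_i\zeta_i(\sigma)-m(\sigma)\le C\ell$. Integrate this over $\sigma\in[0,t'-T]$ and apply (13). ∎

By (9), once $s\ge0$ it stays so. The next lemma treats the period before this happens, which may be infinite.

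**Lemma 4.3** *(The phase with negative surplus):* Let $t_*=\inf\{t:s(t)\ge0\}\in[0,\infty]$. Then $J(t_*)\le CD$.

*Proof.* If $t_*\le\tau$, use (12). Otherwise fix $t\ge0$ with $t+\tau<t_*$. By Lemma 4.2 it suffices to prove $\int_0^t\|s\|\le CD$. Write $U=\|s^+\|$ and $Z=\|s^-\|$. By (9), $Z$ is nonincreasing, so $Z\le D$.

*Step 1: the positive part.* For $\sigma\le t$, (9) gives
$$s(\sigma+\tau)\ge\delta U(\sigma)\mathbf 1-\Phi(\sigma+\tau,\sigma)s^-(\sigma).$$
The subtracted vector is nonnegative with sum at most $Z(\sigma)$. Since $\sigma+\tau<t_*$, one of its entries exceeds $\delta U(\sigma)$. Taking negative parts and summing yields $Z(\sigma+\tau)\le Z(\sigma)-\delta U(\sigma)$. Therefore
$$U\le D/\delta\ \text{ on }[0,t],\qquad\int_0^tU\le\frac1\delta\int_0^\tau Z\le\frac{\tau D}{\delta}.$$

*Step 2: the motion of $P$.* Since $\dot x_i\le\gamma_is_i$, Step 1 gives $\int_0^t(\dot P_i)^+\le\int_0^t(\dot x_i)^+\le CD$. By (6), $\mathbf 1^\top(P(0)-P(t))\le U(t)+Z(0)\le CD$. Hence
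$$\int_0^t\|\dot P\|=2\sum_i\int_0^t(\dot P_i)^++\mathbf 1^\top\big(P(0)-P(t)\big)\le CD.$$

*Step 3: the negative part.* Let $t'$ be the last time in $[0,t]$ at which $\max_i\zeta_i\ge\mu$, with $t'=0$ if there is none. On $(t',t]$, (3) gives $P\le P^*$. Then $\mathbf 1^\top s\ge0$ by (6), so $Z\le U$ and $\int_{t'}^tZ\le CD$. If $t'\le\tau$, then $\int_0^{t'}Z\le\tau D$ and we are done.

Otherwise choose $i$ with $\zeta_i(t')\ge\mu$. We have $\zeta_i(0)-\zeta_i(t')\le D$ by (1), so Step 2 gives $x_i(0)-x_i(t')\le CD$. Thus
$$\gamma_i\int_0^{t'}s_i^-\le\int_0^{t'}(\dot x_i)^-=\int_0^{t'}(\dot x_i)^++x_i(0)-x_i(t')\le CD.$$
Apply variation of constants to $\dot s=-\mathsf Ms-\dot P$, using Lemma 2.1 with $b=0$. The $i$th component gives
$$\delta Z(\sigma)\le U(\sigma)+s_i^-(\sigma+\tau)+\int_\sigma^{\sigma+\tau}\|\dot P\|.$$
Each term on the right has integral at most $CD$ over $\sigma\in[0,t'-\tau]$. The remaining interval $[t'-\tau,t']$ contributes at most $\tau D$ to $\int Z$. ∎

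**Lemma 4.4** *(The phase with nonnegative surplus):* If $s(0)\ge0$, then $J(\infty)\le CD$.

*Proof.* We charge the surplus to the progress of whichever generator has the lowest price. By (9) and (10), $s\ge0$, $m$ is nondecreasing, and
$$\min_is_i(t+\tau)\ge\delta\|s(t)\|. \tag{14}$$
Whenever $m>\mu$, (3) gives $P\ge P^*$, so $s=0$ by (6), and $\dot m=0$. Hence
$$m(t)\le\max\{m(0),\mu\}\le\mu+D. \tag{15}$$
The closed sets $\mathcal T_i=\{t:\zeta_i(t)=m(t)\}$ cover $[0,\infty)$. Let $t_i=\min\mathcal T_i$, with $t_i=\infty$ if $\mathcal T_i$ is empty, and set
$$B(t)=\sum_{j:\,t_j\le t}|x_j(t_j)-x_j^*|.$$

*Step 1: a position held at the lowest price is never lost.* Let $\sigma\in\mathcal T_i$. At any later time $t$ with $x_i(t)\le x_i(\sigma)$, we have $\zeta_i(t)\le m(\sigma)\le m(t)$, so $r_i=0$ and $\dot x_i\ge0$. It follows that
$$x_i(t)\ge x_i(\sigma)\qquad(\sigma\in\mathcal T_i,\ t\ge\sigma). \tag{16}$$
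For $t'\in\mathcal T_i$, the set $[t_i,t']\setminus\mathcal T_i$ is a countable union of disjoint open intervals with endpoints in $\mathcal T_i$. By (16), $\dot x_i$ has nonnegative integral over each of them. On $\mathcal T_i$ we have $\dot x_i=\gamma_is_i$. Hence
$$\gamma_i\int_{\mathcal T_i\cap[0,t']}s_i\le x_i(t')-x_i(t_i). \tag{17}$$

*Step 2: such a position cannot be far above $x_i^*$.* We claim that $x_i(t')-x_i^*\le D+B(t')$ for $t'\in\mathcal T_i$. By (15), it is enough to show $P_i(t')-P_i^*\le B(t')$.

Suppose $P_i(t')>P_i^*$. Then $m(t')\ge\mu$ by (3). Every $j$ with $P_j(t')<P_j^*$ has $\zeta_j(t')\le\mu\le m(t')$, so $t'\in\mathcal T_j$. For these $j$, (16) gives
$$P_j^*-P_j(t')\le x_j^*-x_j(t')\le x_j^*-x_j(t_j).$$
Since $\mathbf 1^\top P\le P_l$, the excess $P_i(t')-P_i^*$ is at most the sum of these deficits. This proves the claim.

*Step 3: induction over the generators.* Apply (17) and Step 2 at the last point of $\mathcal T_i\cap[0,t]$, if this set is nonempty. We obtain $\gamma_i\int_{\mathcal T_i\cap[0,t]}s_i\le D+2B(t)$. Summing over $i$ and using (14), for $t\ge\tau$,
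$$\delta\int_0^{t-\tau}\|s\|\le\int_0^t\min_is_i\le C\big(D+B(t)\big).$$
Lemma 4.2 now gives $J(t)\le C(D+B(t))$ for all $t\ge0$.

Relabel so that $0=t_1\le\dots\le t_n\le t_{n+1}=\infty$. If $t_k<\infty$ and $t<t_{k+1}$, then $B(t)\le n(D+KJ(t_k))$ by (11). Letting $t$ increase to $t_{k+1}$ gives
$$J(t_{k+1})\le C\big(D+J(t_k)\big).$$
Since $J(t_1)=0$, at most $n$ applications of this inequality finish the proof. ∎

*Proof of Theorem 4.1.* Lemma 4.3 gives $J(t_*)\le CD$. If $t_*<\infty$, then $s(t_*)\ge0$, and $\|x(t_*)-x^*\|+\|s(t_*)\|\le CD$ by (11). The connectivity hypothesis is invariant under time shifts, so Lemma 4.4 applies from time $t_*$. In either case (7) holds.

Because $\|\dot x\|+\|\dot s\|\le KR$, the curve $(x,s)$ has finite length and converges, and so does $v=d-P-s$. Then $R$ converges, and its limit is zero because $R$ is integrable. By (6), the limit of $P$ solves (2). ∎

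Together, (7) and (11) also show that every equilibrium $(x,s)=(x^*,0)$ is stable, with an overshoot factor independent of the costs.

### 4.2 Arbitrary initialization and exponential convergence

On a fixed digraph, the condition $v(0)\in\mathcal H_0$ disappears if the Laplacian is applied after the integrator instead of before it. This device is known from self-healing algorithms (Donato Ridgley et al., 2021). Each unit stores $(x_i,q_i)$, transmits $(\zeta_i,q_i)$, and runs
$$s=d-P-\mathsf Mq,\qquad\dot x_i=\gamma_is_i-r_i,\qquad\dot q=s. \tag{18}$$

**Corollary 4.5** *(Convergence from every initial state):* On every fixed strongly connected digraph, for all positive gains and all $(x(0),q(0))\in\mathbb R^{2n}$, the trajectory of (18) converges, and the limit of $P(t)$ solves (2).

*Proof.* The vector $v=\mathsf Mq$ lies in $\mathcal H_0$, and $(x,v)$ solves (5). So Theorem 4.1 applies. By (7), $\dot q=s$ is integrable, and $q$ converges too. ∎

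In particular, loads, costs, links and the set of generators may change finitely many times with no repair step. If the final problem satisfies the assumptions of Section 3 and the final digraph is strongly connected, (18) converges to a solution of that problem.

Call a cost *piecewise regular* if its domain splits into finitely many intervals, on each of which it is either affine, or strongly convex with Lipschitz derivative.

**Corollary 4.6** *(Exponential convergence):* If all costs are piecewise regular, each trajectory in Theorem 4.1 and Corollary 4.5 converges exponentially.

*Proof.* Let $(P^*,\mu)$ be the limiting optimal pair, and put $u=P-P^*$ and $w=\zeta-\mu\mathbf 1$. By regularity there is $c>0$ such that, for all large $t$, each $i$ satisfies $u_i=0$, or $w_i=0$, or $c\le w_i/u_i\le1/c$. Also $|\mathbf 1^\top u|\le R$ by (6). We show that some optimal pair $(P',\mu')$ has $\|x-P'-\mu'\mathbf 1\|=O(R)$.

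Suppose first that $\min_iw_i\le0\le\max_iw_i$. Then $|w_i|\le R$ for all $i$, and $|u_i|\le R/c$ for $i$ outside $S=\{i:w_i=0\}$. Hence $\sum_Su_i=O(R)$. Put $u_i'=0$ outside $S$. On $S$, choose $u_i'$ between $0$ and $u_i$ so that $\sum_Su_i'=0$ and $\sum_S|u_i-u_i'|=|\sum_Su_i|$. The pair $(P^*+u',\mu)$ is optimal and lies within $O(R)$.

Otherwise all $w_i$ have the same strict sign, and (3) gives $\|u\|=|\mathbf 1^\top u|\le R$. If $u\ne0$, then some $|w_i|\le R/c$, so $\|w\|=O(R)$ and $(P^*,\mu)$ serves. If $u=0$, take $(P^*,\zeta_j)$, where $\zeta_j$ is the price closest to $\mu$.

Now apply (7) from time $t$ with this pair. The function $I(t)=\int_t^\infty R$ satisfies $I\le c'R=-c'\dot I$ for some $c'>0$ and all large $t$. So $I$ decays exponentially. The distance from the state to its limit is $O(I)$. ∎

## 5 Algorithmic solution with a cost-independent rate

The rate in Corollary 4.6 depends on the costs, because (5) responds to the size of price differences. We now give a discrete-time version that uses only their order.

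Communication at step $k$ is described by a column-stochastic matrix $W(k)=(w_{ij}(k))$ with positive diagonal. For $i\ne j$, $w_{ij}(k)>0$ only if $i$ receives from $j$. We assume that, for some integer $N\ge1$ and some $\delta>0$,
$$W(k+N-1)\cdots W(k)\ge\delta\,\mathbf 1\mathbf 1^\top\quad\text{for all }k. \tag{19}$$
The generators know neither $N$ nor $\delta$. For example, suppose each unit assigns equal weights to itself and its current listeners, and the union of any $T$ consecutive digraphs is strongly connected. The counting argument of Lemma 2.1 then gives (19) with $N=(n-1)T$ and $\delta=n^{-N}$.

Let $g_i(y)$ be the right derivative of $f_i$ for $y\in[P_i^m,P_i^M)$. Set $g_i(y)=-\infty$ for $y<P_i^m$ and $g_i(y)=+\infty$ for $y\ge P_i^M$. Let $p_i(\zeta)$ be the largest minimizer of $f_i(P)-\zeta P$, with $p_i(-\infty)=P_i^m$ and $p_i(+\infty)=P_i^M$. Both functions are nondecreasing, and they have three properties:

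- (a) $g_i(p_i(\zeta))\ge\zeta$.
- (b) If $g_i(y)<\infty$, then $y\le p_i(g_i(y))$.
- (c) If $\zeta$ is finite, $y\le p_i(\zeta)$ and $g_i(y)\ge\zeta$, then $\zeta\in\partial f_i(y)$.

Property (a) is the first-order condition at a minimizer. For (b), a finite $g_i(y)$ is a subgradient at $y$, while $g_i(y)=-\infty$ forces $y\le P_i^m$. For (c), $f_i(P)-\zeta P$ is nondecreasing on $[y,p_i(\zeta)]$, so $y$ is also a minimizer.

Generator $i$ stores $y_i,s_i\in\mathbb R$ and $\zeta_i\in[-\infty,\infty]$. It starts from any $y_i$, with $s_i=d_i-y_i$. Step $k=0,1,\dots$ has three stages.

1. *Commit* (only when scheduled): set $y_i\leftarrow y_i+s_i$, then $s_i\leftarrow0$ and $\zeta_i\leftarrow g_i(y_i)$.
2. *Exchange:* set $\zeta_i\leftarrow\min\{\zeta_j:w_{ij}(k)>0\}$ and $s_i\leftarrow\sum_jw_{ij}(k)s_j$.
3. *Release:* move the amount $(y_i-p_i(\zeta_i))^+$ from $y_i$ to $s_i$.

The output $P_i(k)$ is the projection of $y_i$ onto $[P_i^m,P_i^M]$ at the end of step $k$.

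All units commit at step 0. After that we consider two schedules. In the *counter schedule*, time is divided into rounds $\ell=1,2,\dots$, and all units commit at the first step of each round. Round $\ell$ lasts $2^j$ steps, where $3^j$ is the largest power of 3 dividing $\ell$. The lengths are $1,1,2,1,1,2,1,1,4,\dots$, in the spirit of the universal restarts of Luby et al. (1993). In the *coin schedule*, which needs no shared counter, each unit commits at each step independently with probability $1/2$.

**Theorem 5.1** *(Exponential convergence for all convex costs):* Assume (19), and let $E_0=\|(d-P^m)^+\|$. Under the counter schedule there is a solution $P^*$ of (2) such that
$$\|P(k)-P^*\|\le2E_0\,(1-\delta)^{\lfloor k/(18N^2)\rfloor}\qquad\text{for all }k\ge0. \tag{20}$$
Under the coin schedule, $P(k)$ converges almost surely to a (possibly random) solution $P^*$, and
$$\mathbb E\|P(k)-P^*\|\le2E_0\,(1-4^{-nN}\delta)^{\lfloor k/(2N)\rfloor}.$$

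*Proof.* We construct an allocation that increases toward a solution, and show that its shortfall contracts. Call a step $k\ge2N$ *good* if all units commit at $k$ and none commits at $k-2N+1,\dots,k-1$. Let $G(k)$ count the good steps up to and including $k$. From the first commit on, define after each stage
$$m=\min_i\zeta_i,\qquad Q_i=\min\{y_i,p_i(m)\},\qquad E=P_l-\mathbf 1^\top Q.$$

*Step 1: monotonicity.* The relations
$$\mathbf 1^\top(y+s)=P_l,\qquad s\ge0,\qquad\zeta_i\le g_i(y_i) \tag{21}$$
hold after the first commit. Every stage preserves them, where for the last relation in a release we use (a). They imply $E\ge0$. They also imply $m<\infty$, since otherwise $y\ge P^M$, contradicting $P_l<\mathbf 1^\top P^M$.

A later commit decreases neither $y_i$ nor $\zeta_i$, by (21) and the monotonicity of $g_i$. An exchange leaves $m$ and $y$ unchanged. A release leaves $m$ and $Q$ unchanged, because $p_i(\zeta_i)\ge p_i(m)$. Hence $m$ and $Q$ are nondecreasing, and $E$ is nonincreasing. After the first commit $y=d$, so $E=\mathbf 1^\top(y-Q)\le E_0$.

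*Step 2: contraction.* Consider the $2N$ exchanges preceding a good step. No commit occurs between them, so $m$, $Q$ and $E$ are constant. By (19), after the first $N$ exchanges every unit holds the price $m$. The next release gives $y=Q$, and hence $\mathbf 1^\top s=E$. Nothing is released during the other $N$ exchanges, and after them $s_i\ge\delta E$ for all $i$, again by (19).

Use primes for values just after the commit of the good step. Then $y_i'\ge Q_i+\delta E$ and $\zeta_i'=g_i(y_i')$ for all $i$. Choose $i$ with $\zeta_i'=m'$. Property (b) gives $Q_i'=y_i'\ge Q_i+\delta E$. Since the other components of $Q$ do not decrease, $E'\le(1-\delta)E$. At the end of step $k$ we therefore have
$$E\le E_0(1-\delta)^{G(k)}.$$

*Step 3: the limit.* Suppose $G(k)\to\infty$. Then $Q$ increases to a vector $P^*$ with $\mathbf 1^\top P^*=P_l$. While $m=-\infty$ we have $Q\le P^m$, and so $E\ge P_l-\mathbf 1^\top P^m>0$. Thus $m$ is eventually finite. By (21) and (a), $g_i(Q_i)\ge m$, so (c) gives $m\in\partial f_i(Q_i)$ for all $i$ from then on.

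Some $i$ has $P_i^*<P_i^M$, and for it $m\le g_i(Q_i)\le g_i(P_i^*)<\infty$. So $m$ increases to a finite $\mu$. The graphs of the $\partial f_i$ are closed, and hence $(P^*,\mu)$ is an optimal pair. Since $Q\le y$, $Q\le P^*$ and $\mathbf 1^\top y\le P_l$,
$$\|P(k)-P^*\|\le\|y-Q\|+\|P^*-Q\|\le2E\le2E_0(1-\delta)^{G(k)}. \tag{22}$$

*Step 4: counting good steps.* Under the counter schedule, the first $\ell$ rounds have total length
$$\ell+\sum_{j\ge1}2^{j-1}\lfloor\ell/3^j\rfloor\le2\ell.$$
Let $j_0=\lceil\log_2(2N)\rceil$, so that $3^{j_0}\le9N^2$. Each round whose index is divisible by $3^{j_0}$ lasts at least $2N$ steps and is followed by a good step. Hence $G(k)\ge\lfloor k/(18N^2)\rfloor$, which gives (20).

Under the coin schedule, the steps $2N,4N,\dots$ are good independently, each with probability $4^{-nN}$. So $G(k)\to\infty$ almost surely, and taking expectations in (22) gives the second bound. ∎

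When $d\ge0$ and $P^m\ge0$ we have $E_0\le P_l$. The number of steps needed to reach a given error relative to the load is then bounded in terms of the network alone.

**Remark 5.2** *(Arbitrary initialization):* The proof uses the initial state only through $\mathbf 1^\top(y+s)=P_l$, with $E_0=\|(y+s-P^m)^+\|$ evaluated at the start. If $W$ is constant, define $s=d-y-(I-W)q$ and let the exchange perform $q\leftarrow q+s$. This reproduces the algorithm, and the identity holds for every initial $(y,q,\zeta)$. •

## 6 Limits to further improvement

We first explain why the condition $v(0)\in\mathcal H_0$ remains under switching. A *local protocol* gives each generator a finite-dimensional state $\xi_i$, an output $P_i$ depending continuously on $\xi_i$, and an equation $\dot\xi_i=F_i$. Here $F_i$ is a continuous function of $\xi_i$ and of the states currently received. Both maps may depend on the unit's own label, cost, limits and load, and $F_i$ may also depend on its currently active edges and their weights. Neither depends on time or on $n$. Both (5) and (18) can be written in this form, taking the transmitted quantities as part of the state and reading "trajectory" as one consistent with their definitions.

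**Proposition 6.1** *(Switching requires initialization):* No local protocol has both of the following properties.

(i) For every ED problem and every uniformly strongly connected digraph, some trajectory converges, with output tending to a solution.

(ii) For every ED problem on a fixed strongly connected digraph, the output of every trajectory approaches the solution set.

*Proof.* Take three units with cost $P_i^2$ on $[0,3]$ and $d=(3,0,0)$. Activate the undirected edges $\{1,2\}$ and $\{2,3\}$ alternately, for one time unit each. Under (i), some trajectory tends to a state $\bar\xi$ with output $(1,1,1)$. Its increments over the intervals on which $\{1,2\}$ is active tend to zero. By continuity, the vector field for that graph vanishes at $\bar\xi$. Hence $(\bar\xi_1,\bar\xi_2)$ is an equilibrium of the network formed by units 1 and 2 alone. Its output $(1,1)$ does not meet the load 3, contradicting (ii). ∎

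The second result explains why Section 5 uses discontinuous operations.

**Proposition 6.2** *(No cost-independent rate for Lipschitz dynamics):* Let $n=2$, with limits $[0,1]$ and load 1. Consider $\dot\xi=F(\xi,u)$ with output $P=H(\xi,u)$, where $u_i=\operatorname{prox}_{f_i}(X_i(\xi))$. Suppose that $F,H,X_i$ are globally Lipschitz, and that they and $\xi(0)$ do not depend on the costs. Then, at every time $t$, the supremum over linear costs of the distance from $P(t)$ to the solution set is at least 1.

*Proof.* The total costs $\varepsilon P_1$ and $\varepsilon P_2$ have the unique solutions $(0,1)$ and $(1,0)$, which are at distance 2. Their proximal maps differ uniformly by at most $2\varepsilon$. By Grönwall's inequality, the difference between the two outputs at time $t$ tends to zero as $\varepsilon\downarrow0$. The triangle inequality gives the claim. ∎

## 7 Conclusions

Distributed economic dispatch with arbitrary convex costs requires no weight balance, gain tuning or penalty parameter. On a fixed digraph it requires no initialization either. Under switching, one zero-sum condition suffices, and each unit can meet it locally by starting with $v_i=0$. In discrete time, convergence is exponential with a bound that does not involve the costs. We have not optimized the dependence of the constants on the network, and $\delta$ can be exponentially small in $n$. Tracking bounds for continuously varying loads, and problems with several coupled resources, are not covered by these results.

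## A Proof of Proposition 3.1

(i) Let $e=(\mathbf 1^\top P-P_l)/n$. As in Cherukuri and Cortés (2016, Lemma 5.1), summing (4) gives $n\dot e=\nu_1\mathbf 1^\top z$ and $\ddot e+\alpha\dot e+\nu_1\nu_2e=0$. So $e$ and $\mathbf 1^\top z$ decay exponentially.

Take any solution $P^*$ and any $\mu$ with $\mu\mathbf 1\in\partial f^\epsilon(P^*)$. Define
$$\tilde P=P-P^*,\qquad\tilde v=v-\nu_2(d-P^*)\in\mathcal H_0,\qquad h(P)=f^\epsilon(P)-f^\epsilon(P^*)-\mu\mathbf 1^\top\tilde P\ge0.$$
Let $\mathsf L^\dagger$ be the pseudoinverse of the symmetric matrix $\mathsf L$, let $\Pi=\mathsf L\mathsf L^\dagger$ be the orthogonal projection onto $\mathcal H_0$, and set
$$V=\frac{\nu_2}{2\nu_1}\tilde P^\top\mathsf L^\dagger\tilde P+\frac12z^\top\mathsf L^\dagger z+\frac1{2\alpha\beta}\tilde v^\top(\mathsf L^\dagger)^2\tilde v.$$
On differentiating, the cross terms cancel, leaving
$$\dot V=-\frac{\nu_2}{\nu_1}(\Pi\tilde P)^\top\zeta-z^\top(\alpha\mathsf L^\dagger+\beta\Pi)z,\qquad\zeta\in\partial f^\epsilon(P).$$
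Here $\Pi\tilde P=P-(P^*+e\mathbf 1)\in\mathcal H_0$ and $\zeta-\mu\mathbf 1\in\partial h(P)$. Convexity gives
$$\dot V\le\frac{\nu_2}{\nu_1}\big(h(P^*+e\mathbf 1)-h(P)\big)-\beta z^\top\Pi z.$$
The term $h(P^*+e\mathbf 1)=O(|e|)$ is integrable. Hence $V$ converges, the trajectory is bounded, and $h(P)$ and $z^\top\Pi z$ are integrable.

A bounded trajectory is Lipschitz in time, so Barbalat's lemma gives $h(P)\to0$ and $z\to0$. Since $\dot z$ is also Lipschitz, $\dot z\to0$. Every limit point therefore has the form $(\bar P,0,\nu_2(d-\bar P))$ with $\bar P$ optimal. Repeat the argument with $P^*=\bar P$ for one such point. Then $V$ converges and has a subsequence tending to zero, so the whole trajectory converges to that point.

(ii) Take $f_i=cP_i^2/2$ with $c>0$, limits $[0,2]$, and $P_l=n$. Near the equilibrium with $P=\mathbf 1$, the dynamics (4) is affine. The Laplacian has the eigenvalue $\lambda=1-e^{2\pi\mathrm i/n}$, with an eigenvector whose entries sum to zero. With $\nu=\nu_1\nu_2$, the characteristic polynomial of this mode is
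$$\chi_c(\sigma)=(\sigma+c\lambda)(\sigma+\alpha)(\sigma+\beta\lambda)+\nu\sigma.$$
At $c=0$ the root $0$ is simple, and its derivative with respect to $c$ is $-\alpha\beta/(\alpha\beta\lambda^{-1}+\nu\lambda^{-2})$. Since $\lambda^{-1}=\frac12+\frac{\mathrm i}2\cot(\pi/n)$,
$$\operatorname{Re}\big(\alpha\beta\lambda^{-1}+\nu\lambda^{-2}\big)=\frac{\alpha\beta}2+\frac\nu4\big(1-\cot^2(\pi/n)\big)<0.$$
So $\chi_c$ has a root with positive real part for small $c>0$.

As $c\to\infty$, two roots tend to $-\alpha$ and $-\beta\lambda$, and the third is $-c\lambda+o(1)$. All three then have negative real part. By continuity, some $c>0$ gives a root on the imaginary axis. This root is nonzero, because $\chi_c(0)=c\alpha\beta\lambda^2\ne0$. Adding a small multiple of the real part of the corresponding mode to the equilibrium gives the required periodic trajectory. ∎
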